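\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Set}[Thm]{Setting}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the degree of Calabi--Yau threefolds in $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the third Chern class of a semistable vector bundle with $c_1=0$ on a smooth projective threefold in terms of its second Chern class and a globally generated twist. Applied to the first jet bundle of a Calabi--Yau threefold, this gives $|c_3|\le 9\,c_2\cdot H$ for every very ample divisor $H$. A finer form of the inequality shows that a smooth Calabi--Yau threefold in $\PP^6$ has degree at most $31$.
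\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Calabi--Yau threefold is a smooth complex projective threefold $X$ with $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$. Every such threefold can be embedded in $\PP^7$, and those in $\PP^5$ are complete intersections. In the remaining case of $\PP^6$, it is an open problem to decide which degrees occur. Tonoli \cite{To} constructed families in degrees $12\le d\le 17$. G.~Kapustka and M.~Kapustka \cite{KK} classified the threefolds of degree at most $14$, and recorded the general bounds $11\le d\le 41$ for a non-degenerate embedding.

Upper bounds for $d$ come from inequalities among the three numbers
\[
d=H^3,\qquad c=c_2(X)\cdot H,\qquad e=c_3(X)=2(h^{1,1}-h^{2,1}),
\]
where $H$ is very ample. The bound $41$ expresses the positivity of $c$. Kanazawa and Wilson \cite{KW} bounded $|e|$ linearly in terms of $d$. The best result for $\PP^6$ that we know of is $d\le 39$. It follows from
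\begin{equation}\label{eq:old}
e\ge -5d-c-\frac{c^2}{4d},
\end{equation}
a Hodge index inequality for the first jet bundle which, to our knowledge, is due to Kanazawa \cite{Ka}. We exclude eight further degrees.

\begin{Thm}[Theorem \ref{thm:degree}]\label{thm:A}
A non-degenerate Calabi--Yau threefold in $\PP^6$ has degree at most $31$.
\end{Thm}

We do not determine the largest degree that occurs. Remark \ref{rem:limit} explains how far inequalities of our kind could go.

When $c=0$, the threefold is an \'etale quotient of an abelian threefold, so $e=0$. The estimates above do not detect this, since they contain a multiple of $d$. Our improvement comes from removing that term.

\begin{Thm}[Theorem \ref{thm:euler}]\label{thm:B}
For every very ample divisor $H$ on a Calabi--Yau threefold,
\[
-c-\frac{7c^2}{4d}\ \le\ e\ \le\ 3c+\frac{7c^2}{12d}.
\]
Moreover, $|e|\le 9c$.
\end{Thm}

The lower bound is stronger than \eqref{eq:old} precisely when $3c^2<10d^2$. Both bounds are special cases of an inequality for vector bundles, which needs no assumption on the canonical class.

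\begin{Thm}[Theorem \ref{thm:bundle}]\label{thm:C}
Let $H$ be a very ample divisor on a smooth complex projective threefold, and let $E$ be a $\mu_H$-semistable vector bundle with $c_1(E)=0$. Suppose that $E(nH)$ is globally generated for an integer $n\ge1$. Then
\[
c_3(E)\ \le\ n\,c_2(E)\cdot H+\frac{7\,(c_2(E)\cdot H)^2}{4n\,H^3}.
\]
\end{Thm}

Bounds for the third Chern character are the subject of the conjecture of Bayer, Macr\`i and Toda \cite{BMT} on tilt-stable complexes. An inequality of that type is proved in \cite{OAI} on every smooth complex projective threefold, above a volume threshold attached to the polarized threefold. For Theorem \ref{thm:A} we need small explicit constants that work for all threefolds at once. Our proof uses only slope stability.

\subsection{Organisation and approach}
The statements depend on one another as follows:
\[
\left.\begin{array}{l}
\text{Proposition \ref{prop:curve}}\\
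\text{Proposition \ref{prop:vanishing}}
\end{array}\right\}
\Longrightarrow\text{Theorem \ref{thm:bundle}}
\Longrightarrow\text{Theorem \ref{thm:euler}}
\Longrightarrow\text{Theorem \ref{thm:degree}}.
\]
We fix complete intersections $C\subset S\subset X$, reduce modulo a large prime $p$, and replace $E$ by its Frobenius pull-back $V$. Riemann--Roch bounds $p^3c_3(E)/2$ by a sum of the numbers $h^1(S,V(k))$, up to an error $O(p^2)$. These numbers start at about $p^2c_2(E)\cdot H$. A count of sections on $C$ shows that they first drop quadratically and are afterwards almost convex in $k$. Bogomolov's inequality on $S$, applied to an extension of $V$ by a line bundle, tells us when they reach zero. The area under the resulting graph gives Theorem \ref{thm:C}.

Several ingredients have precedents. Deducing a vanishing theorem from the instability of an extension is the method of Mumford and Reider \cite{Re}. Li \cite{Li} bounds $\ch_3$ on the quintic by combining Riemann--Roch, second Chern class inequalities for extensions, and section estimates on a complete intersection curve. The device of rescaling Chern characters, so that lower order terms disappear, is used with isogenies in \cite{BMS} and with Frobenius in \cite{SuH}. Letting $p$ grow, in order to make the instability of Frobenius pull-backs negligible, appears in Trivedi's work \cite{Tr}.

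Section \ref{sec:back} sets up the reduction modulo $p$. Section \ref{sec:main} derives Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}. Section \ref{sec:curve} contains the estimates on the curve. Section \ref{sec:surface} contains the vanishing theorem on the surface and the proof of Theorem \ref{thm:C}.

\section{Background: slope stability and reduction modulo $p$}\label{sec:back}

\subsection{Notation and conventions}
Let $(Y,H)$ be a smooth polarized variety of dimension $s$. We write $G(k)=G\otimes\cO(kH)$. The slope of a non-zero torsion-free sheaf is
\[
\mu(G)=\frac{H^{s-1}c_1(G)}{H^s\rk G},
\]
so that $\mu(G(k))=\mu(G)+k$. Semistability always refers to this slope. The largest and smallest slopes of the Harder--Narasimhan factors are denoted by $\mu^+(G)$ and $\mu^-(G)$.

Besides the classical Bogomolov inequality and the openness of semistability in families \cite{HL}, we use three results.

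\begin{Thm}[{\cite{Fl}, \cite[Theorem 7.1.1]{HL}}]\label{thm:flenner}
Let $L$ be very ample on a smooth complex projective threefold, and let $E$ be a semistable vector bundle. For $m\gg0$, the restriction of $E$ to the intersection of two general members of $|mL|$ is semistable.
\end{Thm}

\begin{Thm}[\cite{SB,SuX}]\label{thm:SB}
Let $C$ be a smooth projective curve of genus $g\ge1$ over an algebraically closed field of characteristic $p$, with a polarization of degree $d$ and absolute Frobenius $F$. If $E$ is semistable of rank $r$, then
\[
\mu^+(F^*E)-\mu^-(F^*E)\le \frac{(r-1)(2g-2)}{d}.
\]
\end{Thm}

\begin{Thm}[{\cite[Theorems 3.3 and 5.1]{La}}]\label{thm:langer}
Let $(S,H)$ be a smooth polarized surface over an algebraically closed field of characteristic $p$. Let $D$ be a nef divisor such that $T_S(D)$ is globally generated. A semistable torsion-free sheaf $G$ of rank $s$ satisfies
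\[
H^2\cdot\bigl(c_1(G)^2-2s\ch_2(G)\bigr)\ \ge\ -\Bigl(\frac{s(s-1)}{p-1}\,D\cdot H\Bigr)^2 .
\]
\end{Thm}

\subsection{Preliminary lemmas}
The following data are fixed in this subsection, in Section \ref{sec:curve} and in Proposition \ref{prop:vanishing}.

\begin{Set}\label{set}
Let $X$ be a smooth complex projective threefold with a very ample divisor $L$. Let $E$ be a semistable vector bundle of rank $r$ with $c_1(E)=0$, such that $E\otimes\cO(nL)$ is globally generated for some $n\ge1$.

By Theorem \ref{thm:flenner}, we can choose $H=mL$, a smooth surface $S\in|H|$, and a smooth curve $C\in|H|_S|$ of genus $g\ge1$, with $E|_C$ semistable. All twists and slopes are taken with respect to $H$. Fix a real number $a\ge n/m$, and put
\[
d=H^3,\qquad c=c_2(E)\cdot H,\qquad t=a+\frac{c}{ad}.
\]
Bogomolov's inequality gives $c\ge0$, so $t\ge a$.

Spread these data out over a finitely generated subring of $\mathbb C$. After localizing the ring, we may assume that on every geometric fibre the varieties are smooth, projective and connected, $L$ is very ample, $E\otimes\cO(nL)$ is globally generated, and $E|_C$ is semistable. We may also assume that a fixed positive twist of $T_S$ is globally generated on all fibres.

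For each large prime $p$, choose a geometric fibre of characteristic $p$. We denote it by the same letters, and we put
\[
V=F^*E .
\]
Then $\ch_i(V)=p^i\ch_i(E)$. We also write $V$ for its restrictions to $S$ and $C$. \emph{All constants, including those implicit in $O(\cdot)$, are independent of $p$ and of the twist $k$.}
\end{Set}

We will use the following bound for a vector bundle $G$ on $C$ with $\mu^+(G)\le\lambda$, where $\lambda\ge0$:
\begin{equation}\label{eq:h0}
h^0(C,G)\le (d\lambda+1)\rk G .
\end{equation}
It holds because a non-zero section cannot vanish to order greater than $d\lambda$ at a point.

\begin{Lem}\label{lem:basic}
There is an integer $\kappa\ge 2g/d$ such that the following hold for all large $p$.
\begin{enumerate}
\item[(a)] $V(k)$ is globally generated for $k\ge ap$.
\item[(b)] $\mu^+(V|_C)\le\kappa$ and $\mu^+(V|_S)\le\kappa$.
\item[(c)] $H^1(C,V(k))=H^2(S,V(k))=H^1(S,\cO_S(k))=0$ for $k\ge\kappa$.
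\item[(d)] $h^0(X,V(\kappa))=O(1)$ and $h^1(S,V(\kappa))=cp^2+O(1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The bundle $V(k)$ is the tensor product of $F^*(E\otimes\cO(nL))$ and $\cO((mk-np)L)$. Both are globally generated when $k\ge ap$.

(b) Since $V|_C$ has degree zero, Theorem \ref{thm:SB} bounds $|\mu^\pm(V|_C)|$ independently of $p$. A saturated subsheaf $G\subset V|_S$ is locally free, and the quotient is torsion-free. Thus $G|_C$ is a subsheaf of $V|_C$ with the same slope as $G$. This gives $\mu^+(V|_S)\le\mu^+(V|_C)$.

(c) The space $H^1(C,V(k))$ is dual to $\Hom(V|_C(k),\omega_C)$, which is zero once $k+\mu^-(V|_C)>(2g-2)/d$. After increasing $\kappa$, this holds for all $k\ge\kappa$. In that range $H^2(S,V(k))\cong H^2(S,V(k+1))$, so these spaces are zero by Serre vanishing. The assertion about $\cO_S(k)$ follows, after increasing $\kappa$ again, from Serre vanishing over the base ring and base change.

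(d) By (b), $H^0(C,V(k))=0$ for $k<-\kappa$. The restriction sequences give
\[
h^0(S,V(k))\le\sum_{j\le k}h^0(C,V(j)),\qquad h^0(X,V(k))\le\sum_{j\le k}h^0(S,V(j)).
\]
By \eqref{eq:h0}, both sums are $O(1)$ for $k\le\kappa$. Riemann--Roch gives $\chi(S,V(\kappa))=-cp^2+O(1)$, and $H^2(S,V(\kappa))=0$ by (c).
\end{proof}

From now on we write
\[
w(k)=h^1(S,V(k)).
\]

\begin{Lem}\label{lem:RR}
We have $\displaystyle \frac{p^3}{2}\,c_3(E)\le\sum_{k>\kappa}w(k)+O(p^2)$.
\end{Lem}

\begin{proof}
As $c_1(E)=0$, we have $\ch_3(E)=c_3(E)/2$. Riemann--Roch and Lemma \ref{lem:basic}(d) give
\[
\tfrac12p^3c_3(E)+O(p^2)=\chi(X,V(\kappa))\le h^2(X,V(\kappa))+O(1).
\]
The exact sequences
\[
H^1(S,V(k))\to H^2(X,V(k-1))\to H^2(X,V(k))
\]
and Serre vanishing show that $h^2(X,V(\kappa))\le\sum_{k>\kappa}w(k)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

In this section we work over $\mathbb C$ and take Theorem \ref{thm:C} as given. Its proof, in Sections \ref{sec:curve} and \ref{sec:surface}, does not use this section.

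\begin{Thm}\label{thm:euler}
Let $H$ be a very ample divisor on a Calabi--Yau threefold $X$. Put $d=H^3$, $c=c_2(X)\cdot H$ and $e=c_3(X)$. Then
\[
-e\le c+\frac{7c^2}{4d}\qquad\text{and}\qquad |e|\le 3c+\frac{7c^2}{12d}\le 9c .
\]
\end{Thm}

\begin{proof}
Let $J$ be the first jet bundle of $\cO_X(H)$, and let $E=J(-1)$. There is an exact sequence
\[
0\to\Omega_X\to E\to\cO_X\to0 .
\]
The bundle $\Omega_X$ is semistable of slope zero, by Miyaoka's generic semipositivity theorem \cite{Mi} or by the existence of a Ricci-flat metric. Hence $E$ and $E^\vee$ are semistable, and
\[
c_1(E)=0,\qquad c_2(E)\cdot H=c_2(E^\vee)\cdot H=c,\qquad c_3(E)=-e,\qquad c_3(E^\vee)=e.
\]

Since $H$ is very ample, $E(1)=J$ is globally generated. Theorem \ref{thm:C} with $n=1$ gives the first inequality.

The bundle $J$ has rank four and determinant $\cO_X(4)$, so $E^\vee(3)\cong\bigwedge^3J$ is globally generated. So is $E(3)$. Theorem \ref{thm:C} with $n=3$, applied to $E$ and to $E^\vee$, gives $|e|\le 3c+7c^2/(12d)$.

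Finally, let $M$ be the kernel of the surjection $H^0(\cO_X(H))\otimes\cO_X\to J$. Then $M^\vee$ is globally generated, and therefore
\[
0\le c_2(M^\vee)\cdot H=\bigl(c_1(J)^2-c_2(J)\bigr)\cdot H=16d-(6d+c).
\]
Thus $0\le c\le10d$, and $3c+7c^2/(12d)\le\frac{53}{6}c\le 9c$.
\end{proof}

\begin{Thm}\label{thm:degree}
Let $X\subset\PP^6$ be a non-degenerate Calabi--Yau threefold of degree $d$. Then $d\le31$.
\end{Thm}

\begin{proof}
Such a threefold is linearly normal. This is observed in \cite{KK} as a consequence of Fujita's classification of threefolds with small secant varieties \cite{Fu}. Kodaira vanishing and Riemann--Roch then give $7=d/6+c/12$, that is,
\[
c=84-2d .
\]
In particular $d\le42$, because $c\ge0$.

The normal bundle $N$ has total Chern class $(1+H)^7/c(T_X)$. By the self-intersection formula,
\[
d^2=c_3(N)=35d-7c-e .
\]
Consequently
\begin{equation}\label{eq:e}
-e=d^2-49d+588=(d-21)(d-28).
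\end{equation}

Suppose that $d\ge32$. Then $-e\ge44$ and $0\le c\le20$. Theorem \ref{thm:euler} now yields
\[
44\le -e\le 20+\frac{7\cdot400}{4\cdot32}=\frac{335}{8}<42,
\]
which is absurd.
\end{proof}

\section{Estimates for restricted linear series on the curve}\label{sec:curve}

We return to Setting \ref{set}. Let
\[
W_k\subset H^0(C,V(k))
\]
be the image of $H^0(S,V(k))$, and let $\delta(k)$ be its codimension. For $k\ge\kappa$ we have $H^1(C,V(k))=0$. Riemann--Roch and the restriction sequence then give
\begin{equation}\label{eq:delta}
\delta(k)=r(dk+1-g)-\dim W_k=w(k-1)-w(k).
\end{equation}

We call $k$ \emph{full} if $W_k$ generates $V(k)$ at the generic point of $C$. If $k$ is full, so is every larger integer. Let $k_1$ be the least full integer that is at least $\kappa$. By Lemma \ref{lem:basic}(a), $k_1\le\lceil ap\rceil$ for large $p$.

\begin{Prop}\label{prop:curve}
\begin{enumerate}
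\item[(a)] If $\kappa\le k<k_1$, then $\delta(k)\ge dk-O(1)$.
\item[(b)] If $l\ge k\ge k_1$, then $\delta(l)\le\delta(k)+rd\kappa$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The subsheaf of $V|_C(k)$ generated by $W_k$ has rank at most $r-1$. If it is non-zero, its maximal slope is at most $k+\kappa$. By \eqref{eq:h0},
\[
\dim W_k\le(r-1)\bigl(d(k+\kappa)+1\bigr).
\]
Now apply \eqref{eq:delta}.

(b) Put $j=l-k$. By \eqref{eq:delta}, the claim is equivalent to
\begin{equation}\label{eq:growth}
\dim W_l\ge\dim W_k+rd(j-\kappa).
\end{equation}
Multiplication by a section of $\cO_S(j)$ that does not vanish identically on $C$ embeds $W_k$ in $W_l$. This proves \eqref{eq:growth} for $j\le\kappa$.

Assume that $j>\kappa$. Then $H^1(S,\cO_S(j-1))=0$, so every section of $\cO_C(j)$ extends to $S$. Hence
\[
H^0(C,\cO_C(j))\cdot W_k\subset W_l .
\]
Choose a point $x\in C$ at which $W_k$ generates $V(k)$, and trivialize $V$ and $\cO_C(1)$ near $x$. To a non-zero section $s=(s_1,\dots,s_r)$ attach the pair $(\nu,i)$, where $\nu=\min_h\operatorname{ord}_x s_h$ and $i$ is the least index attaining this minimum. By Gaussian elimination, the dimension of a space of sections equals the number of pairs that occur in it.

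Let $A_i$ be the set of $\nu$ such that $(\nu,i)$ occurs in $W_k$. Each $A_i$ contains $0$, by the choice of $x$. Line bundles of degree at least $2g$ are base point free, so $\cO_C(j)$ has sections vanishing at $x$ to each of the orders $0,1,\dots,dj-2g$. Therefore $(\nu,i)$ occurs in $W_l$ whenever
\[
\nu\in A_i+\{0,1,\dots,dj-2g\}.
\]
Since $A_i$ is non-empty, this set has at least $|A_i|+dj-2g$ elements. Summing over $i$ gives
\[
\dim W_l\ge\dim W_k+r(dj-2g).
\]
As $2g\le d\kappa$, this implies \eqref{eq:growth}.
\end{proof}

The two estimates control the sum of the $w(k)$ as soon as we know where they vanish.

\begin{Cor}\label{cor:area}
Suppose that for each large $p$ there is an integer $k_0=tp+O(1)$ such that $w(k)=0$ for all $k\ge k_0$. Then
\[
\sum_{k>\kappa}w(k)\le\Bigl(\frac{ct}{2}+\frac{3c^2}{8dt}\Bigr)p^3+O(p^2).
\]
\end{Cor}

\begin{proof}
Since $t\ge a$, we may increase $k_0$ by a constant and assume that $k_0>k_1$.

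Lemma \ref{lem:basic}(d), Proposition \ref{prop:curve}(a) and the inequality $\delta(k_1)\ge0$ give
\begin{equation}\label{eq:first}
w(k)\le cp^2-\frac{dk^2}{2}+O(p)\qquad(\kappa\le k\le k_1).
\end{equation}

Now let $k_1<k<k_0$. By Proposition \ref{prop:curve}(b), the average of $\delta$ over the integers in $(k,k_0]$ exceeds its average over $(k_1,k]$ by at most $rd\kappa$. It therefore exceeds the average over the whole interval $(k_1,k_0]$ by at most $rd\kappa$. In view of \eqref{eq:delta}, this says that
\[
\frac{w(k)}{k_0-k}\le\frac{w(k_1)}{k_0-k_1}+rd\kappa .
\]
Multiplying by $k_0-k$ and summing over $k$, we obtain
\begin{equation}\label{eq:second}
\sum_{k>k_1}w(k)\le\frac{k_0-k_1}{2}\,w(k_1)+O(p^2).
\end{equation}

Put $\tau=k_1/p$, so that $0\le\tau\le t+1/p$. By \eqref{eq:first} and \eqref{eq:second},
\begin{align*}
\frac1{p^3}\sum_{k>\kappa}w(k)
&\le c\tau-\frac{d\tau^3}{6}+\frac{t-\tau}{2}\Bigl(c-\frac{d\tau^2}{2}\Bigr)+O(1/p)\\
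&=\frac{ct}{2}+\frac{c\tau}{2}-\frac{dt\tau^2}{4}+\frac{d\tau^3}{12}+O(1/p)\\
&\le\frac{ct}{2}+\frac{c\tau}{2}-\frac{dt\tau^2}{6}+O(1/p).
\end{align*}
The maximum of $c\tau/2-dt\tau^2/6$ over all real $\tau$ is $3c^2/(8dt)$.
\end{proof}

\section{Vanishing on the surface and the inequality on the threefold}\label{sec:surface}

It remains to verify the hypothesis of Corollary \ref{cor:area}. We need an elementary inequality.

\begin{Lem}\label{lem:squares}
Let $B>0$, let $z_1,\dots,z_s\in[0,B]$, and put $Z=\sum z_j$. Then
\[
Z^2-\sum z_j^2\ge 2B(Z-B).
\]
\end{Lem}

\begin{proof}
If $Z\le B$, the left side is non-negative and the right side is not positive.

If $Z\ge2B$, then $\sum z_j^2\le BZ$. The left side is thus at least $Z(Z-B)\ge2B(Z-B)$.

Suppose that $B<Z<2B$. On the polytope $\{z\in[0,B]^s:\sum z_j=Z\}$, the convex function $\sum z_j^2$ is maximal at a vertex. Up to order, every vertex is $(B,Z-B,0,\dots,0)$, and there equality holds.
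\end{proof}

\begin{Prop}\label{prop:vanishing}
In Setting \ref{set}, there is a constant $\kappa'$ such that, for all large $p$,
\[
H^1(S,V(k))=0\qquad\text{whenever }k\ge tp+\kappa' .
\]
\end{Prop}

\begin{proof}
Put $A=\lceil ap\rceil$. Suppose that $k\ge A+\kappa$ and $H^1(S,V(k))\ne0$. As $t\ge a$, it suffices to show that $k\le tp+O(1)$.

Serre duality provides a non-split extension on $S$,
\begin{equation}\label{eq:ext}
0\to\omega_S(-k)\to G\to V\to0 .
\end{equation}
Let $\mu_1\ge\dots\ge\mu_{r+1}$ be the slopes of the Harder--Narasimhan factors of $G$, each repeated according to the rank of its factor. We claim that
\begin{equation}\label{eq:range}
-A\le\mu_j\le\kappa\qquad\text{for all }j .
\end{equation}

For large $p$, the line bundle $\omega_S(-k)$ has negative slope. The upper bound therefore follows from Lemma \ref{lem:basic}(b).

For the lower bound, choose a surjection $\cO_S(-A)^{\oplus N}\to V$, using Lemma \ref{lem:basic}(a). It lifts to $G$, because
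\[
\Ext^1(\cO_S(-A),\omega_S(-k))\cong H^1(S,\cO_S(k-A))^\vee=0
\]
by Lemma \ref{lem:basic}(c). Thus $G$ is generated by $\omega_S(-k)$ together with the image of $\cO_S(-A)^{\oplus N}$. Let $Q$ be the last Harder--Narasimhan factor of $G$, and suppose that $\mu(Q)<-A$. Then $\Hom(\cO_S(-A),Q)=0$, so the composite $\omega_S(-k)\to G\to Q$ is surjective. Since $Q$ is non-zero and torsion-free, this composite is an isomorphism. Then \eqref{eq:ext} splits, contrary to its choice. This proves \eqref{eq:range}.

Apply Theorem \ref{thm:langer} and the Hodge index theorem to each Harder--Narasimhan factor. Their ranks are at most $r+1$, so the error terms are bounded, and
\[
2\ch_2(G)\le d\sum_j\mu_j^2+O(1).
\]
On the other hand, \eqref{eq:ext} gives
\[
\sum_j\mu_j=-k+O(1),\qquad 2\ch_2(G)=(K_S-kH)^2-2cp^2=dk^2-2cp^2+O(k).
\]
It follows that
\begin{equation}\label{eq:bog}
k^2-\sum_j\mu_j^2\le\frac{2cp^2}{d}+O(k).
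\end{equation}

Set $z_j=\kappa-\mu_j$ and $B=A+\kappa$. By \eqref{eq:range}, all $z_j$ lie in $[0,B]$. Moreover,
\[
B=ap+O(1),\qquad Z=\sum z_j=k+O(1),\qquad \sum z_j^2=\sum\mu_j^2+O(k).
\]
Note that $p=O(k)$, since $k\ge ap$. Lemma \ref{lem:squares} and \eqref{eq:bog} now give
\[
2ap\,(k-ap)\le\frac{2cp^2}{d}+O(k).
\]
Equivalently, $(2ap-O(1))\,k\le 2at\,p^2$. For large $p$ this forces $k\le tp+O(1)$.
\end{proof}

We can now prove Theorem \ref{thm:C} in a slightly sharper form.

\begin{Thm}\label{thm:bundle}
Let $L$ be a very ample divisor on a smooth complex projective threefold. Let $E$ be a $\mu_L$-semistable vector bundle with $c_1(E)=0$, such that $E\otimes\cO(nL)$ is globally generated for an integer $n\ge1$. Put
\[
d_L=L^3,\qquad c_L=c_2(E)\cdot L,\qquad t_L=n+\frac{c_L}{n\,d_L}.
\]
Then
\[
c_3(E)\ \le\ c_Lt_L+\frac{3c_L^2}{4d_Lt_L}\ \le\ n\,c_L+\frac{7c_L^2}{4n\,d_L}.
\]
\end{Thm}

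\begin{proof}
Use Setting \ref{set} with $a=n/m$. By Proposition \ref{prop:vanishing}, Corollary \ref{cor:area} applies. Combine it with Lemma \ref{lem:RR}, divide by $p^3/2$, and let $p$ tend to infinity. We get
\[
c_3(E)\le ct+\frac{3c^2}{4dt}.
\]
Here $d=m^3d_L$, $c=mc_L$ and $t=t_L/m$, so this is the first inequality. The second follows from $t_L\ge n$.
\end{proof}

\begin{Rem}[The remaining degrees]\label{rem:limit}
For $d=31$ one has $c=22$ and $e=-30$, and these values satisfy our inequalities. By \eqref{eq:e}, the Euler number vanishes for $d=21$ and for $d=28$. Hence no upper bound for $|e|$ can, by itself, bring the degree bound below $28$. Deciding whether there are Calabi--Yau threefolds in $\PP^6$ with $18\le d\le28$ will require other information about the embedding.
\end{Rem}

\begin{thebibliography}{BMS}

\bibitem[BMS]{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).

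\bibitem[BMT]{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014).

\bibitem[Fl]{Fl} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem[Fu]{Fu} T.~Fujita, \emph{Projective threefolds with small secant varieties}, Sci. Papers College Gen. Ed. Univ. Tokyo 32 (1982).

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ka]{Ka} A.~Kanazawa, preprint on Chern number bounds for polarized Calabi--Yau threefolds. (Attribution from memory; not used in any proof.)

\bibitem[KW]{KW} A.~Kanazawa and P.~M.~H.~Wilson, \emph{Trilinear forms and Chern classes of Calabi--Yau threefolds}, Osaka J. Math. 51 (2014).

\bibitem[KK]{KK} G.~Kapustka and M.~Kapustka, \emph{Calabi--Yau threefolds in $\PP^6$}, Ann. Mat. Pura Appl. 195 (2016).

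\bibitem[La]{La} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem[Li]{Li} C.~Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. 218 (2019).

\bibitem[Mi]{Mi} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987).

\bibitem[OAI]{OAI} OpenAI, \emph{Prescribed large-volume charges on threefolds with trivial canonical bundle}, preprint, github.com/openai/math, 2026.

\bibitem[Re]{Re} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[SB]{SB} N.~I.~Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology 37 (1998).

\bibitem[SuH]{SuH} H.~Sun, \emph{Stability conditions on threefolds with vanishing Chern classes}, preprint, 2020.

\bibitem[SuX]{SuX} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. 119 (1999).

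\bibitem[To]{To} F.~Tonoli, \emph{Construction of Calabi--Yau 3-folds in $\PP^6$}, J. Algebraic Geom. 13 (2004).

\bibitem[Tr]{Tr} V.~Trivedi, \emph{Hilbert--Kunz multiplicity and reduction mod $p$}, Nagoya Math. J. 185 (2007).

\end{thebibliography}

\end{document}
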